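\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newproof{proof}{Proof}

\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\ini}{in}

\begin{document}
\begin{frontmatter}

\title{Unambiguous Linear Languages, Finite-Index Grammars,\\ and the Limits of Commutative Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that there is an unambiguous linear context-free language that is not commutatively equivalent to any regular language. Carpi, D'Alessandro, Ibarra and McQuillan proved that unambiguous finite-index matrix languages have rational characteristic series in commutative variables, and asked whether they are all commutatively regular. The answer is therefore negative, already at index one. At index two, there is a counterexample over two letters.

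It is then determined exactly when rationality can be strengthened to commutative regularity up to a fixed prefix. If a language $L$ over at least two letters has an $\mathbb N$-rational characteristic series, then $wL$ is commutatively regular for some word $w$ if and only if the denominator of the series satisfies a decidable positivity condition. The condition holds whenever the complement of $L$ also has an $\mathbb N$-rational series, which gives a multivariate form of a theorem of B\'eal and Perrin, up to a prefix. Finally, an unambiguous matrix language of index two is constructed for which no prefix suffices.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Two languages are \emph{commutatively equivalent} if some bijection between them only permutes the letters of each word. A language is \emph{commutatively regular} if it is commutatively equivalent to a regular language. Parikh's theorem matches the letter counts that occur in a context-free language with those of a regular language. Commutative regularity asks for more, as each vector of letter counts must occur equally often in both languages.

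D'Alessandro and Intrigila proved that bounded semilinear languages are commutatively regular \cite{DI}. Carpi, D'Alessandro, Ibarra and McQuillan \cite{CDIM} extended this to the bounded languages of every semilinear trio. Beyond the bounded case, they proved that every language generated by an unambiguous matrix grammar of finite index has an $\mathbb N$-rational characteristic series in commutative variables, and hence the counting function of a regular language. They obtained commutative regularity under further conditions on the matrices, and left open whether it always holds. Sufficient conditions for context-free languages appear in \cite{CD18,CD21}, and related work on codes and minimal linear grammars is surveyed in \cite{BCD}.

Here, this problem is settled in the negative, at the smallest possible index. We construct an unambiguous \emph{linear} language over nine letters that is not commutatively regular (Proposition~\ref{prop:linear}). With index two, a binary alphabet is enough (Proposition~\ref{prop:binary}). No smaller alphabet is possible, since finite-index matrix languages are semilinear and so are regular over one letter. In both examples, the series of the complement is not $\mathbb N$-rational. This also answers the first of the two numbered questions at the end of \cite{CDIM}, which asks for a language with an $\mathbb N$-rational series whose complement has none.

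The linear example uses a pattern of four disjoint cases due to Martynova and Okhotin \cite{MO}, who used it to show that the complement of an unambiguous linear language need not be context-free. The same pattern appears in quantum information as the ``Shifts'' unextendible product basis \cite{UPB}. The language of \cite{MO} is bounded and semilinear, and so it is commutatively regular. We apply the pattern to the two letter counts of a binary word, and the obstruction comes from the multiplicities.

Next, we ask how far the rationality theorem of \cite{CDIM} can be strengthened. Let $L$ be a language over the letters $X_1,\ldots,X_k$, $k\ge2$, with an $\mathbb N$-rational series. We prove that $wL$ is commutatively regular for some word $w$ if and only if the denominator of the series divides a nonzero polynomial with nonnegative coefficients in $X_1,\ldots,X_k$ and $1-X_1-\cdots-X_k$ (Proposition~\ref{prop:prefix}). This condition is decidable. It holds for the linear example, so the prefix cannot be omitted. It fails for another unambiguous language of index two (Proposition~\ref{prop:robust}).

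This characterization also bears on the second question of \cite{CDIM}. B\'eal and Perrin \cite{BP} proved that a sequence $(s_n)$ is the counting function of a regular language over $k$ letters if and only if $(s_n)$ and $(k^n-s_n)$ are both $\mathbb N$-rational. The question is whether the analogue holds for series in commutative variables. We prove that it holds up to a fixed prefix (Corollary~\ref{cor:BP}), but we do not settle it without the prefix. Our proof uses Handelman's theorem on polynomials with positive multiples \cite{Handelman} and the state-splitting method of symbolic dynamics \cite{ACH}. Positive polynomials were used in a similar spirit by Marcus and Tuncel for Markov chains \cite{MT}, and by Mossel and Peres for simulating coins with automata \cite{MP}.

Section~\ref{sec:prelims} fixes notation and proves a lemma on automata. Sections~\ref{sec:linear} and~\ref{sec:binary} give the linear and the binary counterexample. Section~\ref{sec:prefix} proves the characterization, and Section~\ref{sec:robust} gives a language that fails its condition. Section~\ref{sec:conclusions} lists the remaining problems.

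\section{Preliminaries}\label{sec:prelims}

Background on matrix grammars and on rational series can be found in \cite{DP,SS}. We write $\Nz$ for the nonnegative integers, $\lambda$ for the empty word, and $|w|_a$ for the number of occurrences of $a$ in $w$. The \emph{Parikh vector} of $w$ lists these numbers.

A rule of a \emph{matrix grammar} is a finite sequence of context-free productions, applied one after another. The grammar has \emph{index} at most $m$ if every generated word has a derivation whose sentential forms contain at most $m$ nonterminals. It is \emph{unambiguous} if every generated word has exactly one derivation. A linear context-free grammar is a matrix grammar of index one.

Letters are also regarded as commuting variables, so that each word determines a monomial. The \emph{characteristic series} $[L]$ of a language $L$ is the sum of the monomials of its words. Thus $L$ and $L'$ are commutatively equivalent exactly when $[L]=[L']$.

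An \emph{expression} is built from $1$ and the letters by sums, products, and stars $A^*=1/(1-A)$, where $A$ has constant term zero. We identify each subexpression with the series it denotes, which is never zero. A series is \emph{$\mathbb N$-rational} if it is zero or is denoted by an expression. Such a series is a rational function.

An \emph{automaton} is a finite directed multigraph whose edges are labelled by letters, with sets of initial and final states. Its series is the sum of the monomials of its successful paths. The series of automata are exactly the $\mathbb N$-rational series. In particular, $[R]$ is $\mathbb N$-rational for every regular language $R$.

\begin{proposition}[\cite{CDIM}]\label{prop:CDIM}
If $L$ is generated by an unambiguous matrix grammar of finite index, then $[L]$ is $\mathbb N$-rational.
\end{proposition}

This is stated in \cite{CDIM} over $\Nz\cup\{\infty\}$, which makes no difference for a series with finite coefficients. The proof computes $[L]$ from the grammar and its index.

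\begin{lemma}\label{lem:complement}
If $L\subseteq\Sigma^*$ is commutatively regular, then $[\Sigma^*\setminus L]$ is $\mathbb N$-rational.
\end{lemma}
\begin{proof}
If $[L]=[R]$ with $R$ regular, then $R\subseteq\Sigma^*$ and $[\Sigma^*\setminus L]=[\Sigma^*\setminus R]$. \qed
\end{proof}

A path \emph{meets} a cycle if they have a state in common. If a successful path with Parikh vector $n$ meets a cycle with Parikh vector $q$, then there is a successful path with Parikh vector $n+lq$ for every $l\in\Nz$.

Let $e=(e_1,\ldots,e_m)$ be a tuple of integer linear forms on Parikh vectors. Call a path \emph{$e$-monotone} if every $e_i$ is at most $0$ on every simple cycle that the path meets.

\begin{lemma}\label{lem:slice}
For every automaton and every $v\in\mathbb Z^m$, the sum of the monomials of the $e$-monotone successful paths with $e=v$ is $\mathbb N$-rational.
\end{lemma}
\begin{proof}
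Suppose there are $N$ states, and let $B$ be $N$ times the largest absolute value of any $e_i$ on a letter. A factor of a path decomposes into a path with fewer than $N$ edges and some simple cycles that the path meets. Hence $e_i\le B$ on every factor of an $e$-monotone path. If the whole path has value $v$, then applying this to prefixes and suffixes gives $v_i-B\le e_i\le B$ on every prefix.

Extend the states to record the set of states visited and the current value of $e$, which must stay within these bounds. Accept in a final state if the value is $v$ and every simple cycle through a visited state has all $e_i\le0$. The successful paths of this automaton correspond bijectively to the paths in the statement. \qed
\end{proof}

\section{An Unambiguous Linear Language That Is Not Commutatively Regular}\label{sec:linear}

Let $\Sigma=\{a_i,b_i,c_i\mid 1\le i\le3\}$ and
\[
K=\{a_1,b_1\}^*\{a_2,b_2\}^*\{a_3,b_3\}^*\,c_3^*\,c_2^*\,c_1^* .
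\]
Write $x_i,y_i,z_i$ for the numbers of occurrences of $a_i,b_i,c_i$. Let $E_i$ be the test $z_i\le x_i$, and let $F_i$ be the test $z_i\le y_i$. Define four subsets of $K$ by the conditions
\[
\begin{array}{llcrcr}
C_1: & \phantom{\neg}E_1 &\wedge& \neg E_2 &\wedge& F_3,\\
C_2: & \phantom{\neg}F_1 &\wedge& E_2 &\wedge& \neg E_3,\\
C_3: & \neg E_1 &\wedge& F_2 &\wedge& E_3,\\
C_0: & \neg F_1 &\wedge& \neg F_2 &\wedge& \neg F_3 .
\end{array}
\]
Any two rows contain a test and its negation, so the four sets are pairwise disjoint. Put
\[
L_1=(\Sigma^*\setminus K)\cup C_0\cup C_1\cup C_2\cup C_3,\qquad H=\Sigma^*\setminus L_1 .
\]

\begin{lemma}\label{lem:grammar}
The language $L_1$ is generated by an unambiguous linear grammar.
\end{lemma}
\begin{proof}
Consider the strings $uTc^z$, where $u\in\{a,b\}^*$ and $T$ is a placeholder. Those with $z\le|u|_a$ are generated from $S$ by
\[
S\to U\mid V,\qquad V\to bV\mid aSc,\qquad U\to aU\mid bU\mid T .
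\]
Here the first $z$ occurrences of $a$ are matched with the $c$'s. Those with $z>|u|_a$ are generated by
\[
S\to bS\mid aSc\mid Uc,\qquad U\to Uc\mid T .
\]
In both grammars, $u$ and $z$ determine the derivation. Exchanging $a$ and $b$ gives grammars for the comparisons of $z$ with $|u|_b$.

Each $C_j$ imposes one comparison for each $i$. Take the three corresponding grammars, with disjoint nonterminals. Let the placeholders of the first and second be the start symbols of the second and third, and let the placeholder of the third be $\lambda$. This gives an unambiguous linear grammar for $C_j$. The language $\Sigma^*\setminus K$ is regular, and the five parts of $L_1$ are disjoint, so their union has such a grammar as well. \qed
\end{proof}

\begin{lemma}\label{lem:hole}
The series $[H]$ is not $\mathbb N$-rational.
\end{lemma}
\begin{proof}
The coefficient of $[H]$ at the Parikh vector $(x,y,z)$ is $0$ if one of the four conditions holds, and otherwise it is
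\[
m(x,y)=\prod_{i=1}^3\binom{x_i+y_i}{x_i}.
\]
Suppose that $[H]$ is the series of an automaton with $N$ states. Put $e_i=z_i-x_i$, and let $r$ be the sum of the monomials of the $e$-monotone successful paths with $e=(0,0,-N)$. By Lemma~\ref{lem:slice}, $r$ is a rational function. On these paths $x$ determines $z$, so we write $r(x,y)$ for the coefficients of $r$. Clearly $0\le r(x,y)\le m(x,y)$. We claim that
\begin{align}
r(x,y)&=0 &&\text{if } x_i>y_i+N \text{ for all } i,\label{eq:zero}\\
r(x,y)&=m(x,y) &&\text{if } y_i\ge x_i+N(N+1) \text{ for all } i, \text{ and } x_3\ge N.\label{eq:full}
\end{align}

In case (\ref{eq:zero}), we have $z_i\ge x_i-N>y_i$ for all $i$, so the condition defining $C_0$ holds.

In case (\ref{eq:full}), the vector $n=(x,y,z)$ passes all six tests, so exactly $m(x,y)$ successful paths have Parikh vector $n$. We must show that they are all $e$-monotone. Let $q$ be the Parikh vector of a simple cycle met by one of them. The cycle has at most $N$ edges. For $0\le l\le N+1$, the vector $n+lq$ therefore passes $F_1$, $F_2$ and $F_3$. It is the Parikh vector of a word of $H$, so it fails the conditions defining $C_1$, $C_2$ and $C_3$. Consequently it satisfies
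\[
E_1\Rightarrow E_2\Rightarrow E_3\Rightarrow E_1 .
\]
For $l=1$, the test $E_3$ holds, because $-N+e_3(q)\le0$. Hence $E_1$ and $E_2$ hold, which gives $e_1(q)\le0$ and $e_2(q)\le0$. So $E_1$ holds for $l=N+1$ also, and then so does $E_3$. Thus $-N+(N+1)e_3(q)\le0$, and the integer $e_3(q)$ is at most $0$. This proves (\ref{eq:full}).

Now substitute $a_i=p\tau$, $b_i=(1-p)\tau^2$ and $c_i=\tau$ in $r$, and multiply by $\tau^N(1-\tau^2)^3$. The result is a rational function $\Phi(p,\tau)$, given for $0<p,\tau<1$ by the convergent series
\[
\Phi(p,\tau)=(1-\tau^2)^3\sum_{x,y}r(x,y)\prod_{i=1}^3(p\tau^2)^{x_i}\big((1-p)\tau^2\big)^{y_i}.
\]
This is the expectation of $r(x,y)/m(x,y)$ in the following experiment. Three words are chosen independently. The $i$th has length $\ell$ with probability $(1-\tau^2)\tau^{2\ell}$, and each of its letters is $a_i$ with probability $p$ and $b_i$ otherwise. As $\tau\to1$, the lengths tend to infinity in probability. The law of large numbers, with (\ref{eq:zero}) and (\ref{eq:full}), gives
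\[
\lim_{\tau\to1^-}\Phi(p,\tau)=
\begin{cases}1&\text{if }0<p<1/2,\\ 0&\text{if }1/2<p<1.\end{cases}
\]
No rational function behaves in this way. Indeed, write $\Phi=(1-\tau)^dP/Q$, where $d\in\mathbb Z$ and $P,Q$ are polynomials not divisible by $1-\tau$. For all but finitely many $p$, the limit is zero if and only if $d>0$. This is a contradiction. \qed
\end{proof}

Lemmas~\ref{lem:complement}, \ref{lem:grammar} and~\ref{lem:hole} give our first main result.

\begin{proposition}\label{prop:linear}
There is an unambiguous linear context-free language that is not commutatively regular. It can be chosen so that the characteristic series of its complement is not $\mathbb N$-rational.
\end{proposition}

Unambiguous matrix grammars and unambiguous reduced ET0L systems of the same finite index generate the same languages \cite{CDIM}. Hence:

\begin{corollary}
Each of the following classes contains a language that is not commutatively regular: the languages of unambiguous finite-index matrix grammars, of unambiguous reduced finite-index ET0L systems, and of unambiguous finite-index context-free grammars.
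\end{corollary}

\section{Matrix Grammars of Index Two over a Binary Alphabet}\label{sec:binary}

A second nonterminal allows one word to be compared with two numbers at once. Consider triples $(u,i,j)\in\{a,b\}^*\times\Nz\times\Nz$, and put $x=|u|_a$ and $y=|u|_b$. Call the triple \emph{mixed} if the three tests
\[
x\le i,\qquad i\le j,\qquad j\le y
\]
do not all have the same outcome. Thus a triple is unmixed exactly when
\begin{equation}\label{eq:unmixed}
x\le i\le j\le y\qquad\text{or}\qquad y<j<i<x .
\end{equation}
A word $w$ over $\{a,b,I,J\}$ \emph{represents} the triple $(u,|w|_I,|w|_J)$, where $u$ is obtained from $w$ by deleting all $I$'s and $J$'s.

\begin{lemma}\label{lem:W}
There is a regular language $W$ whose words represent exactly the mixed triples, each of them once.
\end{lemma}
\begin{proof}
Read the three tests cyclically. In a mixed triple, exactly one successful test is followed by a failed test. Splitting two of these three cases further, we obtain five disjoint cases. Four of them are represented bijectively as follows:
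\[
\begin{array}{ll}
x\le j<i: & (b^*aIJ)^*\,b^*\,(IJ)^*I^+,\\
j<x\le i: & (b^*aIJ)^*(b^*aI)^+\,b^*\,I^*,\\
i\le y<j: & (a^*bIJ)^*(a^*bJ)^*\,a^*J^+,\\
y<i\le j: & (a^*bIJ)^*\,a^*\,(IJ)^+J^*.
\end{array}
\]
The last case is $j\le y$ and $i<x$. Here insert $I$ after each of the first $i$ occurrences of $a$ in $u$, and $J$ after each of the first $j$ occurrences of $b$. The resulting words are the products of the blocks $aI,a,bJ,b$ in which the block $a$ occurs, no block $aI$ comes later than a block $a$, and no block $bJ$ comes later than a block $b$. This is a regular condition. \qed
\end{proof}

Fix a deterministic automaton for $W$, with initial state $q_0$.

\begin{proposition}\label{prop:binary}
There is a language over $\{a,b\}$, generated by an unambiguous matrix grammar of index two, that is not commutatively regular.
\end{proposition}
\begin{proof}
Let $h(a)=aa$ and $h(b)=bb$, and encode $(u,i,j)$ by $h(u)(ab)^i(ba)^j$. Reading the letters in pairs shows that this is a bijection from the triples onto a regular language $K'$. Let $L_2$ consist of the words outside $K'$ and the encodings of the mixed triples.

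The encodings of the mixed triples are generated by the following matrices, where $\gamma\in\{a,b\}$:
\[
\begin{array}{ll}
(S\to A_{q_0}B),&\\
(A_q\to \gamma\gamma A_{q'}) & \text{for each transition from $q$ to $q'$ on $\gamma$},\\
(A_q\to A_{q'}ab) & \text{for each transition from $q$ to $q'$ on $I$},\\
(A_q\to A_{q'},\ B\to baB) & \text{for each transition from $q$ to $q'$ on $J$},\\
(A_q\to\lambda,\ B\to\lambda) & \text{for each final state $q$}.
\end{array}
\]
Derivations correspond bijectively to words of $W$, so this grammar is unambiguous by Lemma~\ref{lem:W}. Adding an unambiguous right-linear grammar for the complement of $K'$ gives an unambiguous grammar of index two for $L_2$.

The complement $H'$ of $L_2$ consists of the encodings of the triples satisfying (\ref{eq:unmixed}). Suppose that $[H']$ is the series of an automaton with $N$ states. Let $e(w)=|w|_a-|w|_b$, which equals $2(x-y)$ on an encoding. By (\ref{eq:unmixed}), no word of $H'$ has $e=2$.

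Put $d=N!-1$. Every successful path with $e=-2d$ is $e$-monotone. Otherwise it meets a simple cycle whose value $e_0$ satisfies $1\le e_0\le N$, and inserting this cycle $2\,N!/e_0$ times gives a successful path with $e=2$. By Lemma~\ref{lem:slice}, the words of $H'$ with $y=x+d$ therefore have a rational series. Setting $a=b=\tau$ in this series gives
\[
\sum_{x\ge0}\binom{2x+d}{x}\sum_{x\le i\le j\le x+d}\tau^{2(2x+d+i+j)}
=P(\tau)\sum_{x\ge0}\binom{2x+d}{x}\tau^{8x},
\]
where $P(\tau)=\tau^{2d}\sum_{0\le i\le j\le d}\tau^{2(i+j)}$ is a nonzero polynomial. But $\binom{2x+d}{x}\sim 2^d4^x/\sqrt{\pi x}$, so the last series grows like $(1-4\tau^8)^{-1/2}$ as $4\tau^8\to1^-$. It is not rational, a contradiction. Lemma~\ref{lem:complement} completes the proof. \qed
\end{proof}

\section{Commutative Regularity up to a Prefix}\label{sec:prefix}

Throughout this section, $\Sigma=\{X_1,\ldots,X_k\}$ with $k\ge2$. Put
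\[
\sigma=X_1+\cdots+X_k,\qquad X_0=1-\sigma,
\]
and let $\Delta\subset\mathbb R^k$ be the open simplex on which $X_0,\ldots,X_k$ are all positive. Since $[\Sigma^*]=1/X_0$, the series of every language over $\Sigma$ converges on $\Delta$.

Let $\PP$ be the set of nonzero polynomials in $X_0,\ldots,X_k$ with coefficients in $\Nz$, regarded as elements of $\mathbb Q[X_1,\ldots,X_k]$. Let $\FF$ be the set of quotients of elements of $\PP$. It is closed under sums, products and quotients. A polynomial is \emph{admissible} if it divides an element of $\PP$. Numerators and denominators of rational functions are always taken in lowest terms.

We first describe admissibility locally. Let $Y_0,\ldots,Y_k$ be independent variables. For a nonzero polynomial $F(Y)$ and $\nu\in\mathbb Z^{k+1}$, the \emph{initial form} $\ini_\nu F$ is the sum of the terms of $F$ of least weight, where $Y_i$ has weight $\nu_i$. Note that $\ini_0F=F$. We use the following theorem of Handelman.

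\begin{proposition}[\cite{Handelman}, see also \cite{DT}]\label{prop:Handelman}
Let $F(Y)$ be a nonzero real polynomial all of whose initial forms are strictly positive on $\mathbb R_{>0}^{k+1}$. Then there is a nonzero real polynomial $G(Y)$ such that $G$ and $FG$ have nonnegative coefficients.
\end{proposition}

Fix $\nu\in\mathbb Z^{k+1}$ and $\xi\in\mathbb R_{>0}^{k+1}$. In a nonzero rational function $g(X_1,\ldots,X_k)$, substitute
\[
X_i=\frac{Y_i}{Y_0+\cdots+Y_k},\qquad Y_i=(\xi_i+\theta\zeta_i)\,\tau^{\nu_i},
\]
where $\tau,\theta,\zeta_0,\ldots,\zeta_k$ are indeterminates. Take the lowest term in $\tau$, and then the lowest term in $\theta$ of its coefficient. The result has the form $c(\zeta)\,\theta^{\beta(g)}\tau^{\alpha(g)}$, where $c$ is a nonzero rational function. Put $v(g)=(\alpha(g),\beta(g))$, and order these pairs lexicographically. Then $v(gh)=v(g)+v(h)$.

If $g$ is nonnegative on $\Delta$, then letting $\tau\to0^+$ and afterwards $\theta\to0^+$ shows that $c(\zeta)\ge0$ for generic real $\zeta$. Hence the lowest terms of nonnegative functions cannot cancel, and
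\begin{equation}\label{eq:min}
v(g+h)=\min\{v(g),v(h)\}\qquad\text{for nonzero $g,h$ that are nonnegative on $\Delta$.}
\end{equation}
Since $\beta(X_i)=0$ for $0\le i\le k$, it follows that $\beta$ vanishes on $\PP$.

For a nonzero polynomial $F(X_1,\ldots,X_k)$ of degree $d$, let $\widehat F(Y)$ be the homogeneous polynomial of degree $d$ with $\widehat F(X_0,\ldots,X_k)=F$. Then $\beta(F)$ is the multiplicity of $\xi$ as a zero of $\ini_\nu\widehat F$. In particular, $\beta(F)\ge0$.

\begin{lemma}\label{lem:criterion}
For a nonzero $F\in\mathbb Q[X_1,\ldots,X_k]$, the following are equivalent, and it is decidable whether they hold:
\begin{enumerate}
\item $F$ is admissible;
\item $\beta(F)=0$ for all $\nu$ and $\xi$;
\item $F\in\FF$ or $-F\in\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition 1 implies 2, because $\beta$ is additive on products, nonnegative on polynomials, and zero on $\PP$. Clearly 3 implies 1.

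Assume 2. Then no initial form of $\widehat F$ vanishes on the positive orthant. After a change of sign, $\widehat F$ is positive there. Its initial forms are limits of positive rescalings of its values, so they are positive too. Take $G$ from Proposition~\ref{prop:Handelman}. The requirements on the coefficients of $G$ are homogeneous linear inequalities over $\mathbb Q$, so we may assume that $G$ and $\widehat FG$ have coefficients in $\Nz$. Setting $Y_i=X_i$ gives 3.

Finally, $\widehat F$ has finitely many initial forms, one for each face of its Newton polytope. Condition 2 can thus be checked by Tarski's decision procedure for the real numbers. \qed
\end{proof}

The next lemma is the main step. The denominator of one part of an expression may cancel against other parts. The lemma shows that this cannot hide an inadmissible denominator.

\begin{lemma}\label{lem:key}
Suppose that an expression denotes a series $s$ that converges on $\Delta$ and has an admissible denominator. Then every subexpression belongs to $\FF$.
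\end{lemma}
\begin{proof}
All subexpressions converge and are positive on $\Delta$, and $A<1$ on $\Delta$ whenever $A^*$ is a subexpression.

Fix $\nu$ and $\xi$. Let $\OO$ be the ring of quotients $F/G$ of polynomials with $\beta(G)=0$. Nonzero elements of $\OO$ have $\beta\ge0$, and those with $\beta=0$ are its units. We show by induction that every subexpression $B$ can be written as $g+h$, where $g$ and $h$ are rational functions, nonnegative on $\Delta$, such that:
\begin{enumerate}
\item[(i)] $g$ is zero or a unit of $\OO$;
\item[(ii)] $h$ is zero or $\beta(h)<0$;
\item[(iii)] if $h=0$, then $1-A$ is a unit of $\OO$ for every star $A^*$ occurring in $B$.
\end{enumerate}

For $1$ and for a letter, take $h=0$. Suppose $B_1=g_1+h_1$ and $B_2=g_2+h_2$. For the sum, take $g=g_1+g_2$ and $h=h_1+h_2$. For the product, take $g=g_1g_2$ and $h=g_1h_2+h_1g_2+h_1h_2$. Properties (i) and (ii) follow from (\ref{eq:min}). In both cases $h=0$ forces $h_1=h_2=0$, since $B_1$ and $B_2$ are nonzero. This gives (iii).

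Now suppose $A=g+h$, and consider $A^*$. The function $1-g=(1-A)+h$ is positive on $\Delta$ and lies in $\OO$, so $\beta(1-g)\ge0$. If $h\ne0$, then $v(1-g)\ne v(h)$ by (ii), and (\ref{eq:min}) gives $v(1-g)=v(1-A)$. So in every case
\[
\beta(1-A)=\beta(1-g)\ge0 .
\]
If this number is positive, then $\beta(A^*)<0$, and we use the decomposition $0+A^*$. If it is zero, we use
\[
A^*=\frac1{1-g}+\frac{h\,A^*}{1-g}.
\]
The first term is a unit of $\OO$. If $h\ne0$, the second term has $\beta=\beta(h)<0$. If $h=0$, then $1-A=1-g$ is a unit, and (iii) follows from (iii) for $A$. This completes the induction.

Apply the decomposition to $s$. By Lemma~\ref{lem:criterion}, $s\in\OO$. Hence $h=s-g\in\OO$, and (ii) forces $h=0$. By (iii), $1-A$ is a unit of $\OO$ for every star $A^*$ in the expression, so its numerator and denominator have $\beta=0$. This holds for all $\nu$ and $\xi$, and $1-A$ is positive on $\Delta$. Lemma~\ref{lem:criterion} therefore gives $1-A\in\FF$. Thus all the stars belong to $\FF$, and so do all the subexpressions. \qed
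\end{proof}

Let $\RR$ be the set of series $s$ such that $\mu s=[R]$ for some monomial $\mu$ and some regular $R\subseteq\Sigma^*$. For every monomial $\mu$, we have $s\in\RR$ if and only if $\mu s\in\RR$. Also, $\RR$ is closed under sums. Indeed, if $\mu_1s_1=[R_1]$ and $\mu_2s_2=[R_2]$, and $w_i$ is a word with monomial $\mu_i$, then
\[
[\,X_1X_2w_2R_1\ \cup\ X_2X_1w_1R_2\,]=X_1X_2\mu_1\mu_2\,(s_1+s_2).
\]
The following lemma is a form of state splitting \cite{ACH,MT}.

\begin{lemma}\label{lem:split}
Let $r$ be a column of power series with $r=Mr+T$, where the entries of $T$ lie in $\Nz$ and those of $M$ are linear forms in the letters with coefficients in $\Nz$. Suppose there is a column $\rho$ of nonzero polynomials in $\Nz[X_1,\ldots,X_k]$ such that $M\rho\le\sigma\rho$, coefficient by coefficient. Then every entry of $r$ belongs to $\RR$.
\end{lemma}
\begin{proof}
Regard $M$ as a multigraph in which each edge $f$ is labelled by a letter $\ell(f)$. Since $r=(1-M)^{-1}T$, it suffices to show that each $(1-M)^{-1}_{ij}$, the series of the paths from $i$ to $j$, belongs to $\RR$.

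Choose disjoint nonempty finite sets $\Omega_i$, whose elements $\omega$ carry monomials $m(\omega)$ with $\sum_{\omega\in\Omega_i}m(\omega)=\rho_i$. The inequality $M\rho\le\sigma\rho$ provides, for each $i$, an injection
\[
\phi_i:\{(f,\omega')\mid f\text{ is an edge from $i$ to some $l$, and }\omega'\in\Omega_l\}\longrightarrow\Omega_i\times\Sigma
\]
such that $\phi_i(f,\omega')=(\omega,X)$ implies $\ell(f)\,m(\omega')=m(\omega)\,X$. Build an automaton on $\bigcup_i\Omega_i$ with a transition from $\omega$ to $\omega'$ on $X$ whenever $\phi_i(f,\omega')=(\omega,X)$. By injectivity, this automaton is deterministic and each transition determines its edge $f$.

Fix $\omega_*\in\Omega_j$. Applying the maps $\phi_l$ from the last edge backwards, each path of $M$ from $i$ to $j$ lifts to a unique path of the new automaton from some $\omega\in\Omega_i$ to $\omega_*$. Every such path arises exactly once. Let $R_\omega$ be the regular language of words leading from $\omega$ to $\omega_*$. Multiplying the monomial identities along each path gives
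\[
m(\omega_*)\,(1-M)^{-1}_{ij}=\sum_{\omega\in\Omega_i}m(\omega)\,[R_\omega].
\]
The right side belongs to $\RR$, and the lemma follows. \qed
\end{proof}

We can now prove the characterization.

\begin{proposition}\label{prop:prefix}
Let $L\subseteq\Sigma^*$, where $|\Sigma|\ge2$, and suppose that $[L]$ is $\mathbb N$-rational. The following are equivalent:
\begin{enumerate}
\item $wL$ is commutatively regular for some $w\in\Sigma^*$;
\item $[\Sigma^*\setminus wL]$ is $\mathbb N$-rational for some $w\in\Sigma^*$;
\item the denominator of $[L]$ is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $s=[L]$ is nonzero. Fix an expression for $s$. Lemma~\ref{lem:complement} shows that 1 implies 2.

Assume 2, and let $\mu$ be the monomial of $w$. Then $1/X_0=\mu s+[\Sigma^*\setminus wL]$. So $1/X_0$ has an expression in which the expression for $s$ is a subexpression. Its denominator $X_0$ is admissible, so $s\in\FF$ by Lemma~\ref{lem:key}. This gives 3.

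Assume 3. We must show that $s\in\RR$. By Lemma~\ref{lem:key}, all subexpressions of $s$ belong to $\FF$. For $g\in\FF$, let $o(g)$ be the order of the pole of $g(\tau/k,\ldots,\tau/k)$ at $\tau=1$. If $g=F/G$, with $F$ and $G$ written as polynomials in $X_0,\ldots,X_k$ over $\Nz$, then $o(g)$ is the least exponent of $X_0$ in $G$ minus the least exponent of $X_0$ in $F$.

The function $o$ adds over products and takes the maximum over sums. It is nonnegative on subexpressions, because their values are positive and nondecreasing in $\tau$. If $A^*$ is a subexpression, then $o(A)=0$, because $A<1$ on $\Delta$. It follows that if $o(B)=0$, then $o$ vanishes on every subexpression of $B$.

Distribute the products over the sums that lie outside all stars. This writes $s$ as a sum of terms, each a product of letters and starred subexpressions. Since $s\le1/X_0$ on $\Delta$, every term has $o\le1$. After reordering its factors, each term therefore has one of the forms
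\begin{equation}\label{eq:terms}
B\qquad\text{or}\qquad BA^*,\qquad\text{where } o(B)=o(A)=0 \text{ and } o(A^*)=1 .
\end{equation}
It suffices to show that each term belongs to $\RR$.

As in the construction by partial derivatives \cite{Antimirov}, attach to each expression a finite set of series:
\begin{gather*}
D(1)=\{1\},\qquad D(X_i)=\{X_i,1\},\qquad D(B+C)=\{B+C\}\cup D(B)\cup D(C),\\
D(BC)=D(B)\,C\cup D(C),\qquad D(A^*)=\{A^*\}\cup D(A)\,A^* .
\end{gather*}
Induction, using $A^*=1+AA^*$, shows three things. First, $B\in D(B)$. Second, every member of $D(B)$ is a product of subexpressions of $B$, possibly the empty product. Third, every member of $D(B)$ equals its constant term plus a finite sum of series $Xg$, with $X\in\Sigma$ and $g\in D(B)$.

Take a term as in (\ref{eq:terms}), and list its set $D$ as a column $r$. Then $r=Mr+T$, with $M$ and $T$ as in Lemma~\ref{lem:split}, and all $r_i$ belong to $\FF$. Moreover, $o(r_i)$ does not depend on $i$: it is $0$ for a term $B$, and $1$ for a term $BA^*$.

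Since $X_0+\cdots+X_k=1$, there are homogeneous $F_i,G\in\Nz[Y_0,\ldots,Y_k]$ of a common degree such that $r_i=F_i(X_0,\ldots,X_k)/G(X_0,\ldots,X_k)$. Let $F$ be the column of the $F_i$. Writing $\sigma$ and $M$ in the variables $Y_1,\ldots,Y_k$, we have
\[
(Y_0+\sigma)\,F=MF+(Y_0+\sigma)\,G\,T .
\]
Indeed, the two sides are homogeneous of the same degree and agree on the hyperplane $Y_0+\sigma=1$. As $o(r_i)$ is independent of $i$, the least exponent $d$ of $Y_0$ in $F_i$ is independent of $i$. Let $\rho_i\ne0$ be the coefficient of $Y_0^d$ in $F_i$. Comparing coefficients of $Y_0^d$ gives $\sigma\rho\ge M\rho$. By Lemma~\ref{lem:split}, the term belongs to $\RR$.

Hence $\mu s=[R]$ for a monomial $\mu$ and a regular language $R$. Any word $w$ with monomial $\mu$ satisfies 1. \qed
\end{proof}

Together with Proposition~\ref{prop:CDIM} and Lemma~\ref{lem:criterion}, this gives the following.

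\begin{corollary}
Let $L$ be generated by an unambiguous matrix grammar of finite index over at least two letters. Then $wL$ is commutatively regular for some word $w$ if and only if the denominator of $[L]$ is admissible. Given the grammar and its index, this is decidable.
\end{corollary}

Taking $w=\lambda$ in condition 2 gives a multivariate form of the theorem of B\'eal and Perrin, up to a prefix.

\begin{corollary}\label{cor:BP}
Let $|\Sigma|\ge2$. If a language $L\subseteq\Sigma^*$ and its complement both have $\mathbb N$-rational characteristic series, then $wL$ is commutatively regular for some $w\in\Sigma^*$.
\end{corollary}

\begin{remark}
The prefix cannot be omitted from condition 1 of Proposition~\ref{prop:prefix}. The two grammars in Lemma~\ref{lem:grammar} have the series
\[
\frac{1-b}{(1-a-b)(1-b-ac)}\qquad\text{and}\qquad\frac{c}{(1-c)(1-b-ac)} .
\]
So the denominator of $[L_1]$ divides a product of factors of the forms $X_0$, $1-c_i$, $1-a_i-b_i$, $1-b_i-a_ic_i$ and $1-a_i-b_ic_i$. All of these belong to $\PP$; for example, $1-b_i-a_ic_i=(1-a_i-b_i)+a_i(1-c_i)$. Thus $wL_1$ is commutatively regular for some $w$, although $L_1$ is not.
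\end{remark}

\section{A Finite-Index Language for Which No Prefix Suffices}\label{sec:robust}

Admissibility is not automatic for unambiguous finite-index languages. To see this, we iterate the construction of Section~\ref{sec:binary}, which moves the obstruction into the denominator. Let $L_3\subseteq\{a,b,c\}^*$ consist of the words
\[
u_1c\cdots u_mc\;\;v_mc\cdots v_1c\;\;w_1c\cdots w_mc,\qquad m\ge0,
\]
where $u_l,v_l,w_l\in\{a,b\}^*$ and every triple $(u_l,|v_l|,|w_l|)$ is mixed.

\begin{proposition}\label{prop:robust}
The language $L_3$ is generated by an unambiguous matrix grammar of index two, and there is no word $w\in\{a,b,c\}^*$ such that $wL_3$ is commutatively regular.
\end{proposition}
\begin{proof}
Use the automaton for $W$ and the following matrices, where $\gamma\in\{a,b\}$:
\[
\begin{array}{ll}
\multicolumn{2}{l}{(S\to AB),\qquad (A\to A_{q_0}c),\qquad (A\to\lambda,\ B\to\lambda),}\\
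(A_q\to \gamma A_{q'}) & \text{for each transition from $q$ to $q'$ on $\gamma$},\\
(A_q\to A_{q'}\gamma) & \text{for each transition from $q$ to $q'$ on $I$},\\
(A_q\to A_{q'},\ B\to \gamma B) & \text{for each transition from $q$ to $q'$ on $J$},\\
(A_q\to cA,\ B\to cB) & \text{for each final state $q$}.
\end{array}
\]
This grammar has index two and generates $L_3$. A word of $L_3$ has $3m$ occurrences of $c$, so it determines $m$ and all of its blocks. By Lemma~\ref{lem:W}, it then determines its derivation.

We compute $[L_3]$. Put $\kappa=a+b$. For given $x$ and $y$, the sum of $\kappa^{i+j}$ over the pairs $(i,j)$ satisfying (\ref{eq:unmixed}) is
\begin{equation}\label{eq:theta}
\frac{(\kappa^x-\kappa^{y+1})(\kappa^x-\kappa^{y+2})}{(1-\kappa)(1-\kappa^2)} .
\end{equation}
For $y\ge x$ and for $x\ge y+3$, this follows from the identity
\[
\sum_{0\le i\le j\le d}\kappa^{i+j}=\frac{(1-\kappa^{d+1})(1-\kappa^{d+2})}{(1-\kappa)(1-\kappa^2)},
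\]
with $d=y-x$ and $d=x-y-3$ respectively. For $x-y\in\{1,2\}$, both the sum and (\ref{eq:theta}) vanish.

Multiply (\ref{eq:theta}) by $a^xb^y$ and sum over $u\in\{a,b\}^*$. The triples of words $(u,v,w)$ with $(u,|v|,|w|)$ unmixed thus have the series
\[
\frac{1}{(1-\kappa)(1-\kappa^2)}\left(\frac1{1-a\kappa^2-b}-\frac{\kappa+\kappa^2}{1-\kappa^2}+\frac{\kappa^3}{1-a-b\kappa^2}\right)=\frac{\eta}{(1-\kappa)^3},
\]
where
\[
\eta=\frac1{1+\kappa}\left(\frac1{1+a+a\kappa}-\kappa+\frac{\kappa^3}{1+b+b\kappa}\right).
\]
Here we used $1-a\kappa^2-b=(1-\kappa)(1+a+a\kappa)$ and the symmetric identity. All triples of words together have the series $(1-\kappa)^{-3}$, and so
\[
[L_3]=\left(1-\frac{c^3\,(1-\eta)}{(1-\kappa)^3}\right)^{-1}.
\]
For $0<p<1$ and small $\tau>0$, consider the point of $\Delta$ given by
\[
a=p(1-\tau-\tau^2),\qquad b=(1-p)(1-\tau-\tau^2),\qquad c=\tau,\qquad X_0=\tau^2 .
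\]
As $\tau\to0$, we have $c/(1-\kappa)\to1$ and $\eta\to(2p-1)^2/\big(2(1+2p)(3-2p)\big)$. Hence
\begin{equation}\label{eq:limit}
\lim_{\tau\to0^+}[L_3]=\frac{2(1+2p)(3-2p)}{(2p-1)^2}\qquad(p\ne1/2).
\end{equation}

Suppose that the denominator of $[L_3]$ is admissible. Then $[L_3]=F/G$, with $F$ a polynomial and $G\in\PP$. After the substitution above, the lowest coefficient of $G$ in $\tau$ is a nonzero polynomial in $p$ and $1-p$ with nonnegative coefficients. It therefore has no zero in $(0,1)$. The limit (\ref{eq:limit}) is finite and nonzero, so as a rational function of $p$ it is the quotient of the lowest coefficients of $F$ and $G$. This quotient has no pole at $p=1/2$, which contradicts (\ref{eq:limit}). Proposition~\ref{prop:prefix} completes the proof. \qed
\end{proof}

\section{Conclusions and Future Directions}\label{sec:conclusions}

The rationality theorem of \cite{CDIM} cannot be strengthened to commutative regularity, even for linear grammars, or for grammars of index two over two letters. Up to a fixed prefix, the strengthening holds exactly when the denominator of the characteristic series is admissible, and this is decidable. The languages $L_1$ and $L_3$ show two different ways in which commutative regularity can fail: the first is repaired by a prefix, and the second is not.

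The following questions are not settled here.
\begin{enumerate}
\item Can the prefix be omitted from Corollary~\ref{cor:BP}? This is what remains of the second question of \cite{CDIM}. A positive answer would show that, for unambiguous finite-index languages, the obstruction of Lemma~\ref{lem:complement} is the only one.
\item Does the series of every unambiguous linear language have an admissible denominator? If so, index two is optimal in Proposition~\ref{prop:robust}.
\item What is the smallest alphabet over which some unambiguous linear language is not commutatively regular? It has between two and nine letters.
\end{enumerate}

\end{document}
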